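\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A universal embedding theorem]{A universal embedding theorem for Levi-flat manifolds foliated by Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

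\begin{abstract}
For each $d$ we construct a compact Moishezon manifold into which every closed $d$-manifold foliated by Riemann surfaces has a CR embedding of any prescribed finite differentiability. No positivity, tautness or analyticity is assumed. If the linear holonomy grows subexponentially, the embedding can be taken $C^\infty$. This applies to every Reeb foliation of $S^3$, and one of these already embeds in a complex threefold, which answers a question of Koike and Ogawa.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the global embedding problem for Levi-flat manifolds: when is a compact manifold foliated by complex manifolds a CR submanifold of a complex manifold? We show that, if the leaves are Riemann surfaces, there is no obstruction in any finite class of differentiability.

Two sufficient conditions are classical. The first is real analyticity (Andreotti--Fredricks \cite{AF}). The second is positivity. Ohsawa and Sibony \cite{OS} proved that a compact Levi-flat manifold with a leafwise positive CR line bundle has a $C^r$ CR embedding into a projective space for each finite $r$. See \cite{Oh} for foliations of higher codimension and \cite{HM} for another proof. Adachi \cite{Ad} showed that the $C^\infty$ sections of the powers of such a bundle need not suffice. For laminations, meromorphic functions and maps to projective spaces were constructed by Ghys \cite{Gh}, Gromov \cite{Gr} and Deroin \cite{De}. In particular, Deroin proved that a finite-dimensional compact Riemann surface lamination without vanishing cycles is projective, in the sense that leafwise holomorphic immersions into projective spaces separate its points, exactly when no foliation cycle is homologous to zero.

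A Reeb foliation of $S^3$ satisfies neither condition. It is not real analytic, and its compact leaf bounds. Barrett \cite{B} deduced from Ueda's theory that it is not a smooth Levi-flat hypersurface of any complex surface. Further obstructions to embeddings as hypersurfaces are due to Barrett and Inaba \cite{BI}, Della Sala \cite{DS}, and Koike and Ogawa \cite{KO}. Koike and Ogawa left open whether a Reeb foliation has a smooth Levi-flat embedding into a complex manifold of dimension three or more \cite[Example 5.1]{KO}. Our main result is as follows (see \S\ref{ss:fol} for the terminology).

\begin{theorem}\label{thm:main}
For every $d\geq3$ there is a compact Moishezon manifold $X(d)$ with the following property. Let $M$ be any closed $d$-manifold with a smooth foliation $\F$ by Riemann surfaces. Then $M$ has a CR embedding of class $C^r$ into $X(d)$ for every finite $r\geq1$. If $\F$ has subexponential holonomy, then $M$ has a CR embedding of class $C^\infty$ into $X(d)$.
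\end{theorem}

In particular, every closed Levi-flat $3$-manifold embeds into one fixed compact complex manifold. Since Moishezon manifolds are the smooth proper algebraic spaces over $\C$, the theorem extends the algebraicity of compact Riemann surfaces to all foliations of closed manifolds by Riemann surfaces. Algebraic spaces are needed here: the target can be neither K\"ahler nor a smooth algebraic variety (Remark \ref{rem:sharp}).

\begin{corollary}\label{cor:reeb}
Every smooth Reeb foliation of $S^3$, with any smooth leafwise complex structure, has a $C^\infty$ CR embedding into $X(3)$. Every closed orientable $3$-manifold is diffeomorphic to a $C^\infty$ Levi-flat submanifold of $X(3)$.
\end{corollary}

The dimension of $X(d)$ is large, though linear in $d$, and we have not tried to minimize it. For a suitable holonomy, a separate construction reaches the smallest dimension allowed by Barrett's theorem.

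\begin{theorem}\label{thm:three}
There is a Reeb foliation of $S^3$, among those of {\rm\cite[Example 2.1]{KO}}, which has a $C^\infty$ CR embedding into a complex threefold.
\end{theorem}

The proof of Theorem \ref{thm:main} also gives an unconditional counterpart of Deroin's theorem.

\begin{theorem}\label{thm:lam}
Let $M$ be a compact metric space laminated by Riemann surfaces, and let $\delta>0$. Then there is a continuous map from $M$ to a compact Moishezon manifold which is a holomorphic immersion on every leaf and whose fibers have diameter less than $\delta$.
\end{theorem}

We obtain Theorem \ref{thm:main} from the next statement, which replaces the existence of a very ample line bundle.

\begin{theorem}\label{thm:bundle}
Let $(M,\F)$ be as in Theorem \ref{thm:main}. Assume that $2\leq r<\infty$, or that $r=\infty$ and $\F$ has subexponential holonomy. Then there is a smooth CR vector bundle $E$ of rank $7$ on $M$ such that the space $H$ of $C^r$ CR sections of $\Sym^3E$ has the following properties.
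\begin{enumerate}
\item[(A)] For each $x\in M$ there is $s\in E_x\setminus\{0\}$ with $s\cdot\Sym^2E_x\subset\{\sigma(x):\sigma\in H\}$.
\item[(B)] For any two distinct points of $M$, some $\sigma\in H$ vanishes at exactly one of them.
\item[(C)] For each $x\in M$ and $\xi\in(\C\otimes T_xM)\setminus T^{0,1}_x\F$ there is $\sigma\in H$ with $\sigma(x)=0$ and $\xi\sigma\neq0$.
\end{enumerate}
\end{theorem}

Let us outline the argument. The leafwise $\db$-equation can always be solved if one allows poles on finitely many transverse discs. These discs have boundary, so they do not define a line bundle. A Reeb component, for instance, has no divisor meeting its compact leaf (see \cite{De}). The zero set of a section of a vector bundle, however, can have a boundary, as the section $(z,\psi(t))$ shows. Using the familiar degeneration of the trivial bundle on $\C P^1$ to $\mathcal O(1)\oplus\mathcal O(-1)$, we build a bundle $E$ with a meromorphic frame in which two vectors acquire zeros along the discs and five acquire the compensating poles. Since $\frac12>\frac15+\frac15$, every cubic monomial containing one of the first two vectors has zeros to spare. These absorb the poles produced by the $\db$-equation.

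Sections of $\Sym^3E$ then map $M$ to a space of $\GL_7$-orbits of tuples of cubic forms. Property (A) places these tuples in an open set on which the action is proper, even if they are unstable in the sense of geometric invariant theory. Two ideas in this step come from algebraic geometry. Vector bundles and $\GL_n$-quotients serve as a substitute for ample line bundles in Totaro's work on the resolution property \cite{To}. Proper actions on open sets containing unstable forms were used by Koll\'ar \cite[\S1]{Ko2} to produce algebraic spaces which are not schemes.

The paper is organized as follows. In \S2 we fix terminology and choose the transverse discs. In \S3 we solve the $\db$-equation, construct $E$ and prove Theorem \ref{thm:bundle}. In \S4 we construct $X(d)$ and prove Theorems \ref{thm:main} and \ref{thm:lam}. In \S5 we turn to examples and prove Corollary \ref{cor:reeb} and Theorem \ref{thm:three}.

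\section{Preliminaries}

\subsection{Foliations by Riemann surfaces}\label{ss:fol}
Smooth means $C^\infty$. Let $M$ be a closed manifold of dimension $d=q+2$. A \emph{smooth foliation by Riemann surfaces} $\F$ is given by charts $(z,t)$ with values in $\C\times\R^q$ whose transition maps are smooth and locally of the form $(z,t)\mapsto(f(z,t),g(t))$, with $f$ holomorphic in $z$. For $q=1$ this is a Levi-flat $3$-manifold.

A function or a map is \emph{CR} if it is holomorphic along the leaves. A \emph{smooth CR vector bundle} is a complex vector bundle with smooth CR transition matrices. We write $\db$ for the leafwise Cauchy--Riemann operator, and all $(0,1)$-forms are leafwise forms. A \emph{CR embedding} into a complex manifold $X$ is an injective $C^1$ map for which the induced complex linear map $\C\otimes TM\to T^{1,0}X$ has kernel exactly $T^{0,1}\F$. Such a map is an embedding, it is holomorphic along the leaves, and the complex tangent spaces of its image are the tangent spaces of the leaves.

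Fix a Riemannian metric on $M$. For a path $\gamma$ in a leaf, let $|\gamma|$ be its length, and let $\hol_\gamma$ be its linear holonomy on the normal bundle $N\F=TM/T\F$.

\begin{definition}
The foliation $\F$ has \emph{subexponential holonomy} if for every $\varepsilon>0$ there is $C_\varepsilon$ such that $\|\hol_\gamma\|\leq C_\varepsilon e^{\varepsilon|\gamma|}$ for all leafwise paths $\gamma$.
\end{definition}

Until the end of \S\ref{ss:main}, we fix $r$ as in Theorem \ref{thm:bundle}.

\subsection{Boxes and axes}
A \emph{box} is a foliation chart $(z,t)$ with image $\{|z|<3,\ |t|<3\}$ which extends to a foliation chart onto a neighborhood of the closure of this set. Its \emph{axis} is the compact set $\{z=0,\ |t|\leq3\}\subset M$. A finite family $\cU$ of boxes $(z_i,t_i)$ is \emph{full} if the sets $\{|z_i|<1,\ |t_i|<1\}$ cover $M$. It is \emph{separated} if the axes are pairwise disjoint. We put
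\[
\Gamma_{\cU}(p)=\bigcup_i\{z_i=0,\ |t_i|\leq p\}\qquad(0<p<3).
\]
For a separated family we fix $\delta_0>0$ so small that the \emph{thin boxes} $B_i=\{|z_i|<\delta_0,\ |t_i|<3\}$ are pairwise disjoint. Near a point $x$ of $\Gamma_\cU(p)$, the letters $z,t$ denote the coordinates of the box whose axis contains $x$.

Let $u$ be a section of a vector bundle, defined near such a point $x$ off the axis. We write $\ord_xu\geq\mu$ if, for some integer $n\geq\mu$, the section $z^{-n}u$ extends to a $C^r$ section near $x$. These lower bounds add under multiplication.

\begin{lemma}\label{lem:boxes}
There are three full families $\cU_1,\cU_2,\cU_3$ which together form a separated family.
\end{lemma}

\begin{proof}
Take finitely many foliation charts $V_\alpha\cong\{|z|<4\}\times T_\alpha$ and compact sets $K_\alpha\subset T_\alpha$ such that the sets $\{|z|\leq\frac12\}\times K_\alpha$ cover $M$. We run through the list of these charts three times, and each run produces one family.

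On reaching $V_\alpha$, let $S$ be the union of the axes chosen so far. It is compact and meets each plaque in a countable set. For $t_0\in K_\alpha$ we can therefore choose $z_0$ with $|z_0|<\frac12$ and $\varepsilon>0$ such that $\{z_0\}\times\{|t-t_0|\leq3\varepsilon\}\subset V_\alpha\setminus S$. The coordinates $(z-z_0,(t-t_0)/\varepsilon)$ define a box whose axis misses $S$. Keep finitely many of these boxes, so that the balls $\{|t-t_0|<\varepsilon\}$ cover $K_\alpha$, and move the corresponding numbers $z_0$ slightly to make them distinct.
\end{proof}

The following fact is standard.

\begin{lemma}\label{lem:frame}
Let $F$ be a smooth CR vector bundle over a box and let $|t_0|<3$. Then $F$ has a smooth CR frame over $\{|z|<2\}\times T$ for some neighborhood $T$ of $t_0$.
\end{lemma}

\begin{proof}
Extend a holomorphic frame on the plaque $t=t_0$ to a smooth frame $e$. Then $\partial_{\bar z}e=ea$, where the matrix $a$ vanishes for $t=t_0$. Let $\mathcal C$ be the Cauchy transform of the disc $|z|\leq\frac52$, acting on continuous matrix functions. For $t$ near $t_0$, the equation $g+\mathcal C(ag)=I$ has a solution close to $I$, which depends smoothly on $t$ in the sup norm. The frame $eg$ is holomorphic on each plaque, and Cauchy's formula in a local CR frame shows that it is smooth.
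\end{proof}

\subsection{Quotients and compactifications}\label{ss:quot}
We use the following consequence of known results.

\begin{proposition}\label{prop:quot}
Let a complex reductive group $G$ act algebraically on a smooth irreducible variety $\Omega$. Suppose that the action is free, and proper in the classical topology. Then the complex manifold $\Omega/G$ is an open subset of a compact Moishezon manifold.
\end{proposition}

Indeed, a morphism of complex varieties is proper if it is proper in the classical topology. So $\Omega/G$ is a smooth separated algebraic space of finite type \cite{Ko1,KM}. Such a space is a dense open subspace of a reduced proper algebraic space \cite{CLO}. Canonical resolution of singularities \cite{BM} makes the latter smooth without changing $\Omega/G$. Finally, the compact complex manifold associated with a smooth proper algebraic space is Moishezon \cite[\S7]{Ar}.

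\section{Meromorphic sections and CR vector bundles}

\subsection{The $\db$-equation with poles on transverse discs}

\begin{proposition}\label{prop:dbar}
Let $\cU$ be a full separated family, $D=\Gamma_\cU(1)$, and $F$ a smooth CR vector bundle on $M$. There is an integer $m\geq1$ with the following property. For every smooth $F$-valued $(0,1)$-form $f$ there is a $C^r$ section $u$ of $F$ over $M\setminus D$ such that $\db u=f$ there and $\ord_xu\geq-m$ for all $x\in D$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:frame} there are finitely many sets $U_\alpha=\{|z_\alpha|<2,\ t_\alpha\in T_\alpha\}$ as follows. The coordinates $(z_\alpha,t_\alpha)$ are those of a box of $\cU$, the set $T_\alpha$ is open in $\{|t|<1\}$, the bundle $F$ has a CR frame over $U_\alpha$, and the sets $U_\alpha\cap\{|z_\alpha|<1\}$ cover $M$. Let $(\rho_\alpha)$ be a partition of unity subordinate to the last cover. In the chosen frame write $\rho_\alpha f=f_\alpha\,d\bar z_\alpha$.

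Take a smooth function $\chi(z)$ with compact support in $\{|z|<2\}$, equal to $1$ for $|z|\leq\frac32$. Define
\[
Pf=\sum_\alpha\chi(z_\alpha)\,I_\alpha f,\qquad
I_\alpha f(z,t)=\frac1\pi\int_{|\zeta|<1}\Big(\frac\zeta z\Big)^m\frac{f_\alpha(\zeta,t)}{z-\zeta}\,dA(\zeta),
\]
where $dA$ is the area element and each term of the sum is extended by zero. We have
\[
\Big(\frac\zeta z\Big)^m\frac1{z-\zeta}=\frac1{z-\zeta}-\sum_{j=0}^{m-1}\frac{\zeta^j}{z^{j+1}} .
\]
Thus $I_\alpha f$ is the Cauchy transform of $f_\alpha$ minus a polynomial of degree at most $m$ in $1/z$, whose coefficients have compact support in $T_\alpha$. Hence, if $f$ is $C^r$, then $Pf$ is $C^r$ on $M\setminus D$ and has order at least $-m$ along $D$. On $M\setminus D$,
\[
\db Pf=f-Kf,\qquad\text{where}\quad Kf=-\sum_\alpha\db\big(\chi(z_\alpha)\big)\,I_\alpha f .
\]
The form $Kf$ is $C^r$ on all of $M$. It suffices to find $m$, independent of $f$, such that $\widetilde f=\sum_{n\geq0}K^nf$ converges in $C^r$, for then $u=P\widetilde f$ is a solution.

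In the $\alpha$-th term of $Kf$, insert a cut-off function of $t_\alpha\in T_\alpha$ which equals $1$ on the support of $\rho_\alpha$. We obtain
\begin{equation}\label{eq:kernel}
(Kf)_\beta(x)=\sum_\alpha\int_{|\zeta|<1}\kappa_{\beta\alpha}(x,\zeta)\,f_\alpha\big(\zeta,t_\alpha(x)\big)\,dA(\zeta)\qquad(x\in U_\beta).
\end{equation}
The matrices $\kappa_{\beta\alpha}$ are smooth on $U_\beta\times\{|\zeta|\leq1\}$. They vanish unless $x$ lies in a fixed compact subset of $U_\beta\cap U_\alpha\cap\{|z_\alpha|\geq\frac32\}$. Consequently
\[
\sum_\alpha\int_{|\zeta|<1}\|\kappa_{\beta\alpha}(x,\zeta)\|\,dA(\zeta)\leq\theta_m:=C_0(2/3)^m
\]
with $C_0$ independent of $m$.

Consider any family of norms on the fibers of $N\F$ which is uniformly equivalent to the Riemannian one; it need not be continuous. Let $\Lambda\geq1$ bound, in these norms, the linear holonomy inside every plaque of every $U_\alpha$. For $x\in U_\alpha$ identify $N_x\F$ with $\R^q$ by $dt_\alpha$, and regard the $s$-th derivative $\partial_t^sf_\alpha(x)$ as a multilinear map on $N_x\F$. Put
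\[
[f]_s=\max_\alpha\sup_{x\in U_\alpha}\|\partial_t^sf_\alpha(x)\|.
\]
When \eqref{eq:kernel} is differentiated in $x$, only $t$-derivatives of $f_\alpha$ occur. This gives
\begin{equation}\label{eq:full}
\|Kf\|_{C^s}\leq C\sum_{j\leq s}[f]_j .
\end{equation}
Now differentiate \eqref{eq:kernel} $s$ times in $t_\beta$, in directions $\nu_1,\dots,\nu_s\in N_x\F$. Only one term contains $s$ derivatives of $f_\alpha$. In it, $\kappa_{\beta\alpha}$ is not differentiated, and $\partial_t^sf_\alpha(\zeta,t_\alpha(x))$ is evaluated on the images of the $\nu_j$ under the holonomy from $x$ to $(\zeta,t_\alpha(x))$. Hence
\begin{equation}\label{eq:top}
[Kf]_s\leq\theta_m\Lambda^s[f]_s+C\sum_{j<s}[f]_j .
\end{equation}
The constants $C$ depend on $m$, $s$ and the norms, but not on $f$.

Suppose that $\theta_m\Lambda^\ell\leq\frac12$ for an integer $\ell$. Induction on $s$ in \eqref{eq:top} gives $[K^nf]_s=O(n^s2^{-n})$ for $s\leq\ell$. By \eqref{eq:full}, the series $\sum K^nf$ then converges in $C^\ell$. If $r$ is finite, we take $\ell=r$, the Riemannian norms, and $m$ large.

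If $r=\infty$, fix $m$ with $\theta_m\leq\frac14$. For $\varepsilon>0$ and $\nu\in N_x\F$ put
\[
|\nu|_\varepsilon=\sup_\gamma e^{-\varepsilon|\gamma|}\,|\hol_\gamma\nu|,
\]
where $\gamma$ runs over the leafwise paths starting at $x$. Since the holonomy is subexponential, $|\nu|\leq|\nu|_\varepsilon\leq C_\varepsilon|\nu|$. Moreover $|\hol_\gamma\nu|_\varepsilon\leq e^{\varepsilon|\gamma|}|\nu|_\varepsilon$. For these norms we may thus take $\Lambda=e^{\varepsilon L}$, where $L$ bounds the intrinsic diameters of the plaques. Given $\ell$, choose $\varepsilon$ with $\Lambda^\ell\leq2$. It follows that the same series converges in $C^\ell$ for every $\ell$.
\end{proof}

For a separated family $\cU$ and $D=\Gamma_\cU(1)$, let $\mathcal M(F,mD)$ be the space of $C^r$ CR sections of $F$ over $M\setminus D$ which have order at least $-m$ at every point of $D$. For the trivial line bundle we write $\mathcal M(mD)$.

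\subsection{Sections vanishing on transverse discs}
Let $\cU$ be a separated family and $p<3$. Let $A(z,t)$ be a smooth CR map
\[
\{|z|<\delta_0,\ |t|<3\}\setminus\{z=0,\ |t|\leq p\}\longrightarrow\GL_n(\C).
\]
Glue the trivial bundle over $M\setminus\Gamma_\cU(p)$, with frame $e=(e_1,\dots,e_n)$, to the trivial bundle over each thin box $B_i$, with frame $\epsilon$, by the rule $e=\epsilon A(z_i,t_i)$. As the thin boxes are disjoint, this defines a smooth CR vector bundle $E(A)$ on $M$. Our building block is the matrix
\[
R(w,\varphi)=\begin{pmatrix}w&-\varphi\\ \varphi&(1-\varphi^2)/w\end{pmatrix},
\]
which has determinant $1$. Its first column has no pole. Further, $R(w,0)=\diag(w,w^{-1})$, while $R(w,1)$ is holomorphic and invertible also at $w=0$.

\begin{lemma}\label{lem:h}
Let $\cU$ be separated and $Z=\Gamma_\cU(2)$. There are a smooth CR vector bundle $W$ on $M$ and a smooth CR section $h$ of $W$ whose zero set is $Z$. The $1$-jet of $h$ vanishes at every point of $Z$, and $\ord_xh\geq4$ at the points $x\in Z$ with $|t|<2$.
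\end{lemma}

\begin{proof}
Choose a smooth function $\psi(t)\geq0$ which vanishes exactly for $|t|\leq2$ and equals $1$ for $|t|\geq\frac52$. Put $p=\frac52$, $W=E(R(z^4,\psi))$ and $h=e_1$. On each thin box, $h=z^4\epsilon_1+\psi(t)\epsilon_2$.
\end{proof}

Every smooth $F$-valued form with compact support in $M\setminus Z$ can be written as a contraction $\langle f,h\rangle$, where $f$ is a smooth $F\otimes W^*$-valued form on $M$. To see this, multiply the form by a smooth section of $W^*$ over $M\setminus Z$ which takes the value $1$ on $h$.

\begin{lemma}\label{lem:jets}
Let $\cU$, $D$ and $F$ be as in Proposition \ref{prop:dbar}. Given germs of smooth CR sections of $F$ at two distinct points of $M\setminus D$, there is a section in $\bigcup_m\mathcal M(F,mD)$ with the same $1$-jets at these points.
\end{lemma}

\begin{proof}
Take two boxes centered at the points, with disjoint closures, on which the germs are defined. Apply Lemma \ref{lem:h} to this family of two boxes to get $W$ and $h$. Multiply each germ by a compactly supported cut-off function of the form $\chi_1(z)\chi_2(t)$, equal to $1$ near the center, and let $\sigma_0$ be the sum. The support of $\db\sigma_0$ misses both axes, so $\db\sigma_0=\langle f,h\rangle$. Solve $\db\tau=f$ by Proposition \ref{prop:dbar} for $\cU$ and $F\otimes W^*$. Near the two points $\tau$ is $C^r$, and $h$ has zero $1$-jet at them. Hence $\sigma_0-\langle\tau,h\rangle$ is the required section.
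\end{proof}

From now on $\cU$ is the union of the three families of Lemma \ref{lem:boxes},
\[
D=\Gamma_\cU(1),\qquad Z=\Gamma_\cU(2),
\]
and $(W,h)$ is given by Lemma \ref{lem:h} for $\cU$. The reason for using three families is to bound the orders of the poles uniformly.

\begin{lemma}\label{lem:m}
There is an integer $m\geq1$ such that the following hold.
\begin{enumerate}
\item[(a)] Every smooth $W^*$-valued $(0,1)$-form equals $\db\tau$ on $M\setminus D$ for a $C^r$ section $\tau$ of order at least $-m$ along $D$.
\item[(b)] The sections in $\mathcal M(W^*,mD)$ span $W^*_x$ for every $x\in M\setminus D$.
\item[(c)] The functions in $\mathcal M(mD)$ separate the points of $M\setminus D$. At each of these points, the common kernel of their differentials on $\C\otimes TM$ is $T^{0,1}\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Proposition \ref{prop:dbar}. For $\nu=1,2,3$ choose pairwise disjoint open neighborhoods $O_\nu$ of $D_\nu=\Gamma_{\cU_\nu}(1)$. Apply Lemma \ref{lem:jets} to $\cU_\nu$, and use the compactness of $M\setminus O_\nu$. We get finitely many sections of $W^*$, with poles on $D_\nu$, which span $W^*$ over $M\setminus O_\nu$. We also get finitely many functions, with poles on $D_\nu$, whose differentials have common kernel $T^{0,1}\F$ there. These functions define an immersion, so they separate all pairs of sufficiently close points of $M\setminus O_\nu$. Finitely many further functions separate the remaining pairs.

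Any two points of $M$ lie in one of the three sets $M\setminus O_\nu$. So it suffices to take $m$ larger than the finitely many pole orders which have occurred.
\end{proof}

\subsection{The bundle of rank seven}
Fix $m$ as in Lemma \ref{lem:m}, and put $k=20m+46$.

\begin{lemma}\label{lem:E}
There is a smooth CR vector bundle $E$ of rank $7$ on $M$, with a smooth CR frame $e_1,\dots,e_7$ over $M\setminus Z$, such that the following hold at each $x\in Z$.
\begin{enumerate}
\item[(i)] If $|t(x)|=2$, the frame extends to a smooth CR frame near $x$.
\item[(ii)] Let $a\in\{1,2\}$ and $b,c\in\{1,\dots,7\}$. Then $\ord_x(e_ae_be_c)\geq-2$. If $x\in D$, then $\ord_x(e_ae_be_c)\geq2m+2$.
\item[(iii)] For some $a\in\{1,2\}$ and some integer $n$, the section $z^{-n}e_a$ extends to a smooth CR section near $x$ which does not vanish at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $2>p_0>p_1>\dots>p_k>1$. For $1\leq l\leq k$, take a smooth function $\varphi_l(t)$ which is $1$ near $\{|t|\geq p_{l-1}\}$ and $0$ near $\{|t|\leq p_l\}$. Define $a(l)\in\{1,2\}$ and $b(l)\in\{3,\dots,7\}$ by
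\[
a(l)\equiv l\pmod2,\qquad b(l)\equiv l\pmod5 .
\]
Let $R_l$ be the $7\times7$ matrix which acts as $R(z,\varphi_l(t))$ on the ordered pair of coordinates $(a(l),b(l))$ and as the identity on the others. Put
\[
A=R_kR_{k-1}\cdots R_1,\qquad E=E(A),
\]
with $p=p_0$. Then (i) holds because $p_0<2$.

Given $x\in Z$, choose $j\in\{0,\dots,k-1\}$ with $p_{j+1}\leq|t(x)|\leq p_j$. If $|t(x)|>p_0$ take $j=0$, and if $|t(x)|<p_k$ take $j=k-1$. Near $x$ we have $\varphi_l=0$ for $l\leq j$ and $\varphi_l=1$ for $l\geq j+2$. So $\epsilon'=\epsilon R_k\cdots R_{j+2}$ is a smooth CR frame of $E$ near $x$, and
\[
e=\epsilon'R_{j+1}\diag(z^{n_1},\dots,z^{n_7}).
\]
Here $n_a=\#\{l\leq j:a(l)=a\}$ for $a\leq2$, and $n_b=-\#\{l\leq j:b(l)=b\}$ for $b\geq3$. For the index $a\in\{1,2\}$ different from $a(j+1)$ we get $e_a=z^{n_a}\epsilon'_a$. This proves (iii).

Only the column of $R_{j+1}$ with index $b(j+1)$ can have a pole, and that pole is simple. Therefore
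\begin{align*}
\ord_xe_a&\geq\lfloor j/2\rfloor\geq(j-1)/2&&(a=1,2),\\
\ord_xe_b&\geq-\lceil(j+1)/5\rceil\geq-j/5-1&&(b=1,\dots,7).
\end{align*}
It follows that $\ord_x(e_ae_be_c)\geq j/10-5/2$. Every integer which is at least $j/10-5/2$ is at least $-2$. For $x\in D$ we have $j=k-1$, and then $j/10-5/2=2m+2$. This proves (ii).
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $\tau$ be a $C^r$ section of $W^*$ over $M\setminus D$ of order at least $-2m$ along $D$. For $a\in\{1,2\}$ and any $b,c$, the section $\langle\tau,h\rangle e_ae_be_c$ extends to a $C^r$ section of $\Sym^3E$ over $M$ whose $1$-jet vanishes at every point of $Z$.
\end{lemma}

\begin{proof}
At a point of $D$, the order is at least $-2m+(2m+2)=2$. At a point of $Z$ with $1<|t|<2$, the section $\tau$ is $C^r$, and the order is at least $4-2=2$. At a point of $Z$ with $|t|=2$, both $\tau$ and $e_ae_be_c$ are $C^r$, and $h$ has zero $1$-jet. The local extensions agree because the complement of the axes is dense.
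\end{proof}

\subsection{Proof of Theorem \ref{thm:bundle}}
Let $E$ be the bundle of Lemma \ref{lem:E}. A $C^r$ section which is CR on $M\setminus Z$ is CR on $M$, by continuity.

First let $x\notin Z$. By Lemma \ref{lem:m}(b) there is $\tau\in\mathcal M(W^*,mD)$ with $\langle\tau,h\rangle(x)\neq0$. By Lemma \ref{lem:absorb},
\[
g\,\langle\tau,h\rangle\,e_1e_be_c\in H\qquad\text{for all }g\in\mathcal M(mD),
\]
and these sections vanish on $Z$. Taking $g=1$ gives (A) at $x$, with $s=e_1(x)$. It also gives (B) for the pairs $\{x,y\}$ with $y\in Z$. The space $\mathcal M(mD)$ contains the constants. So for $y\notin Z\cup\{x\}$, Lemma \ref{lem:m}(c) provides $g$ with $g(y)=0\neq g(x)$, which gives (B) for $\{x,y\}$. It also provides $g$ with $g(x)=0\neq\xi g$, which gives (C) at $x$.

Now let $x\in Z$, and let $s=z^{-n}e_a$ be as in Lemma \ref{lem:E}(iii). Let $Q$ be a germ at $x$ of a smooth CR section of $\Sym^2E$, and let $y\in Z\setminus\{x\}$. We claim that some $\sigma\in H$ has the same $1$-jet as $sQ$ at $x$ and vanishes at $y$.

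Put $\sigma_0=\chi_1(z)\chi_2(t)\,sQ$, where the cut-off function equals $1$ near $x$ and is supported in a small neighborhood of $x$ which lies in the thin box and misses $y$. The form $\db\sigma_0$ has compact support in $M\setminus Z$ and is divisible by $e_a$ there. Thus
\[
\db\sigma_0=\sum_{b\leq c}\langle f_{bc},h\rangle\,e_ae_be_c
\]
with smooth $W^*$-valued forms $f_{bc}$ on $M$. Solve $\db\tau_{bc}=f_{bc}$ by Lemma \ref{lem:m}(a), and set
\[
\sigma=\sigma_0-\sum_{b\leq c}\langle\tau_{bc},h\rangle\,e_ae_be_c .
\]
This section is CR on $M\setminus Z$. By Lemma \ref{lem:absorb} it is $C^r$ on $M$ and has the same $1$-jet as $\sigma_0$ at every point of $Z$. This proves the claim.

Letting $Q$ vary gives (A) at $x$. The choice $Q=s^2$ gives (B) for pairs of points of $Z$. Finally, if $\xi\notin T_x^{0,1}\F$, then $\xi g\neq0$ for $g=z$ or for one of the components $g$ of $t-t(x)$. The choice $Q=gs^2$ gives (C) at $x$. \qed

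\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:lam}}

\subsection{The ambient manifold}
Let $G=\GL_7(\C)/\mu_3$, where $\mu_3$ is the group of scalar cube roots of unity. This group acts on $V_N=(\Sym^3\C^7)^N$. Call a tuple $v\in V_N$ \emph{admissible} if the linear span of its entries contains $s\cdot\Sym^2\C^7$ for some nonzero $s\in\C^7$. This condition is $G$-invariant.

\begin{proposition}\label{prop:target}
There are $G$-invariant Zariski open sets $\Omega_N\subset V_N$, containing all admissible tuples, on which $G$ acts freely and properly. If a subtuple of $v\in V_N$ of length $N'$ lies in $\Omega_{N'}$, then $v\in\Omega_N$.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_7$ be the standard basis of $\C^7$. For $\lambda\in\R^7$, give the monomial $x_ax_bx_c$ the weight $\lambda_a+\lambda_b+\lambda_c$. Let $V(\lambda)\subset V_N$ be the subspace of tuples which involve only monomials of nonnegative weight. It is invariant under a Borel subgroup, so $G\cdot V(\lambda)$ is Zariski closed. Only finitely many subspaces $V(\lambda)$ occur. Hence
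\[
\Omega'=V_N\setminus\bigcup_{\substack{\lambda\neq0\\ \max\lambda+\min\lambda\leq0}}G\cdot V(\lambda)
\]
is Zariski open.

\emph{Admissible tuples lie in $\Omega'$.} Suppose that an admissible tuple lies in $V(\lambda)$ with $\lambda\neq0$. Choose $c$ with $\lambda_c=\min\lambda$. The cubic $sx_c^2$ contains some monomial $x_bx_c^2$, so $\max\lambda+2\min\lambda\geq0$. If $\min\lambda<0$, this gives $\max\lambda+\min\lambda>0$. If $\min\lambda\geq0$, the same inequality holds because $\lambda\neq0$.

\emph{The action on $\Omega'$ is proper.} Otherwise there are a sequence $g_n$ leaving every compact subset of $\GL_7(\C)$ and a sequence $v_n$ such that $v_n\to v\in\Omega'$ and $g_nv_n\to w\in\Omega'$. Write $g_n=k_n\exp(\diag\lambda^{(n)})k_n'$ with $k_n,k_n'$ unitary and $\lambda^{(n)}\in\R^7$. After passing to a subsequence, $k_n$ and $k_n'$ converge, and by the invariance of $\Omega'$ we may assume that they are the identity. We have $|\lambda^{(n)}|\to\infty$, and we may assume $\lambda^{(n)}/|\lambda^{(n)}|\to\lambda\neq0$.

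The eigenvalue of $g_n$ on a monomial tends to $0$ if its $\lambda$-weight is negative, and to $\infty$ if this weight is positive. Hence $w\in V(\lambda)$ and $v\in V(-\lambda)$. But one of the vectors $\pm\lambda$ satisfies $\max+\min\leq0$. This contradicts $v,w\in\Omega'$.

\emph{Stabilizers.} Let $\Omega_N\subset\Omega'$ be the set of points with trivial stabilizer in $G$. It is constructible by Chevalley's theorem, and open in the classical topology by the slice theorem for proper actions. So it is Zariski open. If $g\in\GL_7(\C)$ fixes an admissible tuple, it fixes $s^3$, so $gs=\omega s$ with $\omega^3=1$. It also fixes $s^2e$ for every $e\in\C^7$, so $ge=\omega e$. Thus $g\in\mu_3$, and admissible tuples lie in $\Omega_N$.

The last assertion of the proposition is immediate from the definitions.
\end{proof}

Admissible tuples exist for $N\geq28$. For such $N$, Proposition \ref{prop:quot} gives a compact Moishezon manifold $X_N$ containing $\Omega_N/G$ as an open subset. Since $\dim\Sym^3\C^7=84$, its dimension is $84N-49$. We define
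\[
X(d)=X_{2d+168}.
\]

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:main}
We may assume $r\geq2$. Let $E$ and $H$ be as in Theorem \ref{thm:bundle}, and put $S=\Sym^3E$ and $N=2d+168$.

\begin{lemma}\label{lem:finite}
There are $\sigma_1,\dots,\sigma_N\in H$ whose linear span satisfies {\rm(A)}, {\rm(B)} and {\rm(C)}.
\end{lemma}

\begin{proof}
Fix a smooth connection $\nabla$ on $S$. Consider the linear functionals on $H$ of the two forms
\[
\sigma\mapsto\ell\big(\sigma(x),\sigma(y)\big),\qquad\sigma\mapsto\ell\big(\sigma(x),\nabla_\xi\sigma\big).
\]
Here $x,y\in M$ and $\xi\in\C\otimes T_xM$, and $\ell$ is a linear form on $S_x\oplus S_y$ or on $S_x\oplus S_x$ respectively. We write these functionals as $L_p$, where $p$ ranges over the disjoint union of two manifolds, of real dimensions $2d+336$ and $3d+336$. Both dimensions are less than $2N$. The value $L_p\sigma$ is $C^1$ in $p$ and jointly continuous in $(p,\sigma)$.

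The set of $p$ with $L_p\neq0$ is open. It is a countable union of compact sets $P_j$, for each of which there is $\eta_j\in H$ with $L_p\eta_j\neq0$ near $P_j$. Let $\mathcal G_j\subset H^N$ be the set of tuples for which $L_p\sigma_1,\dots,L_p\sigma_N$ have no common zero on $P_j$. This set is open. It is also dense. Indeed, for any tuple, the $C^1$ map
\[
p\longmapsto\big(L_p\sigma_i/L_p\eta_j\big)_{i=1}^N\in\C^N
\]
sends $P_j$ to a set of measure zero. If $w\in\C^N$ is a small vector outside this set, then $(\sigma_i-w_i\eta_j)_i\in\mathcal G_j$.

The space $H$ is a Fr\'echet space, so by Baire's theorem some tuple lies in every $\mathcal G_j$. Any $L_p$ which vanishes on this tuple vanishes on $H$. Therefore $H$ and the span of the tuple have the same image under each of the maps $\sigma\mapsto(\sigma(x),\sigma(y))$ and $\sigma\mapsto(\sigma(x),\nabla_\xi\sigma)$. Properties (A), (B) and (C) depend only on these images.
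\end{proof}

In a local CR frame of $E$, the tuple $(\sigma_1,\dots,\sigma_N)$ is a $C^r$ CR map $v$ with values in $V_N$. By (A) its values are admissible, so they lie in $\Omega_N$. A change of frame moves $v(x)$ within its $G$-orbit. We thus obtain a $C^r$ CR map
\[
\Psi\colon M\longrightarrow\Omega_N/G\subset X(d),\qquad\Psi(x)=G\cdot v(x).
\]

If $\Psi(x)=\Psi(y)$, then a linear combination of the $\sigma_i$ vanishes at $x$ if and only if it vanishes at $y$. By (B), $x=y$.

Suppose that $\xi\in\C\otimes T_xM$ is sent to zero in $T^{1,0}X(d)$. Then $\xi v$ is tangent to the orbit, that is, $\xi v=B\cdot v(x)$ for some $B\in\mathfrak{gl}_7(\C)$. Hence $\xi\sigma=B\cdot\sigma(x)$ for every linear combination $\sigma$ of the $\sigma_i$. In particular $\sigma(x)=0$ implies $\xi\sigma=0$. By (C), $\xi\in T^{0,1}_x\F$. So $\Psi$ is a CR embedding. \qed

\subsection{Proof of Theorem \ref{thm:lam}}
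We repeat the construction with $r=0$ and the following conventions. In a box, $t$ ranges over a small ball of a transversal, and $|t|$ is the rescaled distance from its center. ``Smooth'' means smooth along the leaves, with all leafwise derivatives continuous. The operator $\db$ acts on continuous sections in the sense of distributions on each leaf. Jets and tangent vectors are taken along the leaves only.

Lemma \ref{lem:boxes} is unchanged. In Lemma \ref{lem:frame}, the frame is extended to nearby plaques by a partition of unity in $z$. Proposition \ref{prop:dbar} needs only the case $s=0$ of \eqref{eq:full} and \eqref{eq:top}, which does not involve the normal bundle. Lemmas \ref{lem:h}, \ref{lem:jets}, \ref{lem:E} and \ref{lem:absorb} keep their proofs: the sections which were shown to have zero $1$-jet are now $O(|z|^2)$ along the leaf in question. In Lemma \ref{lem:m}(c) we ask only for the separation of pairs at distance at least $\delta$, and these pairs form a compact set.

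The proof of Theorem \ref{thm:bundle} then gives a space $H$ of continuous CR sections of $\Sym^3E$ which satisfies (A), satisfies (B) for pairs at distance at least $\delta$, and satisfies (C) for vectors tangent to the leaves.

In place of Lemma \ref{lem:finite} we use compactness. By (A), each point has a neighborhood on which some finite tuple from $H$ takes values in the corresponding open set $\Omega_{N'}$. Joining finitely many such tuples, we get a tuple with values in $\Omega_N$ everywhere, by the last assertion of Proposition \ref{prop:target}. It defines a continuous CR map $\Psi\colon M\to X_N$.

By (B), (C) and the argument of \S\ref{ss:main}, adding one section makes $\Psi$ a leafwise immersion at a given point, or makes it separate a given pair at distance at least $\delta$. Each property holds also at nearby points or pairs, and persists when more sections are added. So finitely many sections achieve both properties everywhere. \qed

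\section{Some examples}

\subsection{Reeb foliations and open books}

\begin{lemma}\label{lem:subexp}
Let $\F$ have codimension one. Suppose that $L$ is a finite union of compact leaves with trivial linear holonomy, and that $\F$ is defined on $M\setminus L$ by a nowhere vanishing closed $1$-form. Then $\F$ has subexponential holonomy.
\end{lemma}

\begin{proof}
Choose a smooth metric on $N\F$ which is holonomy invariant along $L$. Then $\log\|\hol_\gamma\|=\int_\gamma\eta$ for a smooth leafwise $1$-form $\eta$ vanishing on $L$. The set $K_\varepsilon=\{|\eta|\geq\varepsilon\}$ is compact in $M\setminus L$. The holonomy preserves the closed form, whose norm is bounded above and below on $K_\varepsilon$. So the part of $\gamma$ between its first and last visits to $K_\varepsilon$ has holonomy of norm at most a constant $C_\varepsilon$. The rest of $\gamma$ contributes a factor of at most $e^{\varepsilon|\gamma|}$.
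\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reeb}]
In a Reeb foliation of $S^3$, the meridians of the two Reeb components generate the fundamental group of the torus leaf. The holonomy along each of them is the identity on one side, so the linear holonomy of the torus is trivial. In the interior of each component, the leaves are the fibers of a submersion onto a circle. Thus Lemma \ref{lem:subexp} and Theorem \ref{thm:main} apply.

A closed orientable $3$-manifold has an open book decomposition. Placing Reeb components along the binding and spinning the pages around them gives the classical oriented smooth foliation (cf.\ \cite{Li}). Its finitely many torus leaves have $C^\infty$-flat holonomy, and each component of their complement is foliated by the fibers of a map to a circle. A Riemannian metric makes the leaves into Riemann surfaces, by the existence of isothermal coordinates with smooth parameters. We conclude as before.
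\end{proof}

\begin{remark}\label{rem:sharp}
The torus leaf of a Reeb foliation bounds in $S^3$, so its image in the ambient manifold is a compact complex curve homologous to zero. This is impossible in a K\"ahler manifold. It is also impossible in a smooth algebraic variety, where the complement of an affine neighborhood of a point of the curve is a divisor meeting the curve positively. Note also that Theorem \ref{thm:main} does not extend as it stands to leaves of higher dimension, since a compact leaf need not be Moishezon. We make no claim about $C^\infty$ embeddings when the holonomy grows exponentially.
\end{remark}

\subsection{Proof of Theorem \ref{thm:three}}
Let $a(u)=u^3e^{-1/u^2}$, and let $\varphi_s$ be the local flow of the odd vector field $a(u)\partial_u$. Choose a diffeomorphism $\varphi$ of $[0,\infty)$ which equals $\varphi_1$ near $0$ and for which $\varphi(u)-u$ is strictly increasing. As in \cite[Example 2.1]{KO}, take two copies of the Reeb component
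\[
\big((\C\times[0,\infty))\setminus\{(0,0)\}\big)\big/\big((z,u)\sim(e^{2\pi}z,\varphi(u))\big).
\]
Put $z=e^{2\pi\zeta}$, so that the boundary leaf is $\C/\Z[i]$, and glue the two boundaries by multiplication by $i$. The germ of the resulting foliation of $S^3$ along the torus leaf is the quotient of $\C\times(\R,0)$ by the action
\begin{equation}\label{eq:reeb}
\omega\cdot(\zeta,u)=
\begin{cases}(\zeta+\omega,\ \varphi_{\operatorname{Re}\omega}(u))&(u\geq0),\\
(\zeta+\omega,\ \varphi_{-\operatorname{Im}\omega}(u))&(u\leq0),\end{cases}
\qquad\omega\in\Z[i].
\end{equation}

\emph{A neighborhood of the torus.} Let $\Phi_s$, $s\in\C$, be the flow near $0\in\C^2$ of the polynomial vector field
\[
Y=y\,(u^3\partial_u+2y\,\partial_y).
\]
For $u\neq0$, the function $c=ye^{1/u^2}$ is a first integral, and $Y=c\,a(u)\partial_u$ in the coordinates $(u,c)$. Thus
\begin{equation}\label{eq:flow}
\Phi_s(\gamma_c(u))=\gamma_c(\varphi_{cs}(u)),\qquad\text{where}\quad\gamma_c(u)=(u,ce^{-1/u^2}),
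\end{equation}
and $\varphi_s$ is continued analytically to complex $s$ and $u$. Let $X_0$ be a complex threefold representing the quotient of $\C\times(\C^2,0)$ by the holomorphic action
\[
\omega\cdot(\zeta,w)=(\zeta+\omega,\ \Phi_{\bar\omega/2}(w)),\qquad\omega\in\Z[i].
\]
With $\gamma_c(0)=0$, define
\[
\iota(\zeta,u)=\begin{cases}\big(\zeta,\ \Phi_{-\zeta/2}(\gamma_1(u))\big)&(u\geq0),\\
\big(\zeta,\ \Phi_{\zeta/2}(\gamma_{-i}(u))\big)&(u\leq0).\end{cases}
\]
We have
\[
-\frac\omega2+\operatorname{Re}\omega=\frac{\bar\omega}2=\frac\omega2-i\operatorname{Im}\omega .
\]
Together with \eqref{eq:flow}, this shows that $\iota$ intertwines \eqref{eq:reeb} with the action defining $X_0$. The map $\iota$ is holomorphic in $\zeta$. Since $Y$ vanishes on $\{y=0\}$, the difference $\Phi_s(u,y)-(u,0)$ is divisible by $y$. So $\iota(\zeta,u)-(\zeta,u,0)$ is flat along $u=0$ from both sides. Hence $\iota$ is smooth, and it induces a CR embedding of a neighborhood of the torus leaf into $X_0$.

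\emph{The interiors of the Reeb components.} Let $\tau\colon(0,\infty)\to\R$ be a diffeomorphism with $\tau'=1/a$ near $0$ and $\tau\circ\varphi=\tau+1$. It identifies the interior of each Reeb component with the submanifold $\{\tau\in\R,\ c=1\}$ of the complex threefold
\[
X_1=\big(\C^2\times\{|c-1|<\tfrac12\}\big)\big/\big((z,\tau,c)\sim(e^{2\pi}z,\tau+c,c)\big).
\]
Let $\zeta$ lie in a large disc, let $u$ lie in a thin complex neighborhood of a compact interval of small positive numbers, and let $c$ be near $1$. The two maps
\[
(\zeta,u,c)\mapsto\big(\zeta,\Phi_{-\zeta/2}(\gamma_c(u))\big)\in X_0,\qquad
(\zeta,u,c)\mapsto\big(e^{2\pi\zeta},\tau(u),c\big)\in X_1
\]
are local biholomorphisms. Both are invariant under $(\zeta,u,c)\mapsto(\zeta+\omega,\varphi_{c\operatorname{Re}\omega}(u),c)$, by \eqref{eq:flow} and the identity $\tau\circ\varphi_s=\tau+s$. For real $u$ and $c=1$, they restrict to the two embeddings already constructed. Fix a compact collar $T^2\times[0,1]$ in the interior of the first component, parallel and close to the torus leaf. The two maps then induce a biholomorphism between neighborhoods of its images in $X_0$ and in $X_1$, which is the identity on the collar.

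For the second component we argue in the same way near negative $u$, with the maps
\[
(\zeta,u,c)\mapsto\big(\zeta,\Phi_{\zeta/2}(\gamma_{-ic}(u))\big),\qquad
(\zeta,u,c)\mapsto\big(e^{2\pi i\zeta},\tau(-u),c\big).
\]
These are invariant under $(\zeta,u,c)\mapsto(\zeta+\omega,\varphi_{-c\operatorname{Im}\omega}(u),c)$.

\emph{Gluing.} The sphere is now covered by three open pieces, which overlap in the interiors of the two collars and lie in $X_0$ and in two copies of $X_1$. Choose Riemannian metrics on these threefolds which correspond near the collars, and take normal tubes of one small radius around the three pieces. The two biholomorphisms glue the tubes into an open disc bundle over $S^3$. This is a Hausdorff complex threefold, and its zero section is a smooth CR embedding of the Reeb foliation. \qed

\begin{example}
Let $\Sigma$ be a Riemann surface. By \cite[Example 5.1]{KO}, the product of the above Reeb foliation with $\Sigma$ has no smooth Levi-flat embedding into a complex threefold. By Theorem \ref{thm:three} it has one into a complex fourfold. So the restriction on the ambient dimension in \cite[Theorem 1.1]{KO} cannot be relaxed.
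\end{example}

\end{document}
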